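\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\me}{\mathrm e}
\newcommand{\md}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\hk}{p^{\omega}_{\theta}}
\newcommand{\dth}{d^{\omega}_{\theta}}
\newcommand{\Prob}{\mathrm P}
\newcommand{\Mean}{\mathrm E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
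\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gaussian bounds under optimal moment conditions]{Gaussian heat kernel bounds for random walks with general speed measure under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gaussian upper bounds in the intrinsic metric, without polynomial correction, for random walks with degenerate conductances $\om$ and speed measure $\theta$. For stationary ergodic environments on $\Z^d$ they hold whenever $1/\om\in L^q$ and $\theta\in L^r$ with $1/q+1/r<2/d$. No moment of $\om$ or of $1/\theta$ is needed. The condition is optimal for every $d\ge2$: in the case of equality the on-diagonal bound still holds, but the Gaussian bound can fail. For deterministic environments with bounded spatial averages we enlarge the range of exponents in a theorem of Andres, Deuschel and Slowik and replace its polynomial correction by a stretched exponential decay.
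\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider an infinite connected graph $G=(V,E)$ with degrees at most $C_{\deg}$ and graph distance $d(\cdot,\cdot)$. An \emph{environment} consists of conductances $\om\colon E\to(0,\infty)$ and a speed measure $\theta\colon V\to(0,\infty)$. We set
\[
 \mu^\om(x):=\sum_{y\sim x}\om(x,y),\qquad \nu^\om(x):=\sum_{y\sim x}\frac1{\om(x,y)},
\]
and study the minimal Markov chain $X$ with generator
\[
 \cL f(x)=\frac1{\theta(x)}\sum_{y\sim x}\om(x,y)\big(f(y)-f(x)\big).
\]
The choices $\theta=\mu^\om$ and $\theta\equiv1$ give the constant and the variable speed random walk (CSRW and VSRW). The heat kernel is $\hk(t,x,y):=\Prob_x[X_t=y]/\theta(y)$. The \emph{intrinsic metric} $\dth$ is the path metric in which the edge $\{x,y\}$ has length
\[
 \Big(1\wedge\frac{\theta(x)\wedge\theta(y)}{\om(x,y)}\Big)^{1/2}.
\]
By a \emph{Gaussian bound} we mean an estimate
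\begin{equation}\label{eq:gauss}
 \hk(t,x,y)\le c_1\,t^{-d/2}\exp\big(-c_2\,\Phi(\dth(x,y),t)\big),\qquad \Phi(R,t):=R\arsinh(R/t).
\end{equation}
The function $\Phi$ is comparable to $R^2/t$ for $R\le t$ and to $R\,(1\vee\log(R/t))$ for $R\ge t$.

For uniformly elliptic environments such bounds go back to Delmotte \cite{De99}. In degenerate environments traps can destroy them \cite{BBHK08}, so some integrability is required. Extending \cite{ADS16a}, Andres, Deuschel and Slowik \cite[Theorem~3.2]{ADS19} obtained \eqref{eq:gauss} for large $t$, up to an extra factor $(1+d(x,y)/\sqrt t)^{\gamma}$. On $\Z^d$ they assume that the averaged norms of $\mu^\om/\theta$ in $\ell^p(\theta)$, of $\nu^\om$ and $1/\theta$ in $\ell^q$, and of $\theta$ in $\ell^r$ are bounded on large balls around $x$, where
\begin{equation}\label{eq:old}
 \frac1r+\frac1p\cdot\frac{r-1}r+\frac1q<\frac2d .
\end{equation}
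For the VSRW on $\Z^d$, Bella and Sch\"affner \cite{BS22} proved local boundedness of caloric functions and a local limit theorem under $q>d/2$ and $1/p+1/q<2/(d-1)$. This covers the regime $d(x,y)=O(\sqrt t)$. On-diagonal bounds were derived from anchored Nash inequalities by Mourrat and Otto \cite{MO16} for bounded conductances. Recently Andres, Chen, Slowik and Yin \cite{ACSY26}, who also treat long-range jumps, proved them for $d\ge3$ when $\theta,\mu^\om\in L^p$ and $\nu^\om\in L^q$ with $1/p+1/q<2/d$. For off-diagonal bounds on general graphs see also \cite{Fo11,KR22}. All these moment conditions restrict large conductances as well as small ones.

Our main result, Theorem~\ref{thm:erg}, shows that in a stationary ergodic environment on $\Z^d$ large conductances need no restriction at all. The bound \eqref{eq:gauss} holds almost surely, with no extra factor, provided that
\begin{equation}\label{eq:new}
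 \nu^\om(0)\in L^q,\qquad\theta(0)\in L^r,\qquad \frac1q+\frac1r<\frac2d .
\end{equation}
For the VSRW the only assumption is thus $\mathbb E[\om(e)^{-q}]<\infty$ for some $q>d/2$. If $1/q+1/r=2/d$, the on-diagonal bound remains true. The Gaussian bound then fails in general, in every dimension $d\ge2$ (Theorem~\ref{thm:opt}).

The idea is to average the environment against the heat kernel itself instead of over balls. The arguments of Nash and De Giorgi use a Sobolev inequality only on the level sets of the heat kernel, and on these sets Markov's inequality controls the environment. This gives a deterministic estimate (Theorem~\ref{thm:main}) whose constant is an ergodic average for the environment seen from the particle. Such averages were used by T\'oth \cite{To18} to extend Nash's moment bound to divergence-free drifts. The off-diagonal decay comes from Davies' perturbation method \cite{Da93}, as in \cite{ADS19}.

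Our second result, Theorem~\ref{thm:det}, concerns the deterministic setting of \cite{ADS19} and contains \cite[Theorem~3.2]{ADS19}. It replaces the factor $(1+d(x,y)/\sqrt t)^\gamma$ by $\exp(-c(d(x,y)/\sqrt t)^\beta)$. It also reaches the exponent $2/(d-1)$ of \cite{BS21,BS22} for general speed measures and general graphs. Here an upper moment cannot be dispensed with: for the VSRW on $\Z^d$ with $d\ge3$ and $q<\infty$, our range of exponents is exactly the right one.

Section~\ref{sec:upper} contains the proof of the main result and Section~\ref{sec:opt} its optimality. The deterministic setting is treated in Section~\ref{sec:det}. The letter $c$ stands for positive constants that depend only on the constants in the assumptions and may vary from line to line.

\section{Heat kernel upper bounds}\label{sec:upper}

\subsection{Preliminaries and results}
We write $\|f\|$ for the norm of $\ell^2(V,\theta)$, while $\ell^m$-norms refer to the counting measure. Further, $f(F):=\sum_{z\in F}f(z)$ and $\cE(f,h):=\sum_{e}\om(e)\nabla f(e)\nabla h(e)$, with $\cE(f):=\cE(f,f)$. For finite $U\subset V$ let $p_U$ be the heat kernel of the walk killed on leaving $U$. Then $p_U\uparrow\hk$ as $U\uparrow V$.

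\begin{assumption}\label{ass:graph}
There are $d\ge2$ and $C_{\mathrm S}<\infty$ such that, for all finitely supported $f$,
\begin{equation}\label{eq:sob}
 \|f\|_{\ell^{d/(d-1)}}\le C_{\mathrm S}\sum_{e\in E}|\nabla f(e)|.
\end{equation}
\end{assumption}

\begin{assumption}\label{ass:g}
The exponents $q\in[1,\infty]$ and $r\in(1,\infty]$ satisfy $1/q+1/r\le2/d$. The function $g\colon V\to[1,\infty)$ and the constant $C_0$ satisfy $\nu^\om\le C_0\,g^{1/q}$ and $\theta\le C_0\,g^{1/r}$.
\end{assumption}

The first assumption holds on $\Z^d$. For finite $q$ and $r$ the second puts no restriction on the environment, since we may take $g=1+(\nu^\om)^q+\theta^r$. Define
\[
 A_t(x):=\frac1t\int_0^t\sum_{z\in V}\hk(s,x,z)\,g(z)\md s .
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:graph} and \ref{ass:g} there are $c_1,c_2>0$, depending only on $d,q,r,C_0,C_{\mathrm S},C_{\deg}$, such that the following hold for all $t>0$ and $x,y\in V$.
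\begin{enumerate}[(i)]
\item $\hk(2t,x,x)\le c_1A_t(x)\,t^{-d/2}$.
\item If $1/q+1/r<2/d$, then
\[
 \hk(t,x,y)\le c_1\Big(1+A_t(x)+\frac{\me^{-\sqrt t}}{\theta(x)}\Big)\,t^{-d/2}\exp\big(-c_2\Phi(\dth(x,y),t)\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:erg}
Let $d\ge2$ and let $(\om,\theta)$ be a random environment on $\Z^d$ whose law $\mathbb P$ is stationary and ergodic under the shifts $\tau_z$. Suppose that $\nu^\om(0)\in L^q(\mathbb P)$ and $\theta(0)\in L^r(\mathbb P)$, where $q\in[1,\infty]$ and $r\in(1,\infty]$.
\begin{enumerate}[(i)]
\item Let $1/q+1/r<2/d$. Then there are $c_2>0$ and a random variable $\mathcal M$, with $\mathbb E[\theta(0)\one_{\{\mathcal M>L\}}]\le c/L$ for all $L>0$, such that $\mathbb P$-a.s.
\[
 \hk(t,0,y)\le\mathcal M\,t^{-d/2}\exp\big(-c_2\Phi(\dth(0,y),t)\big)\qquad\forall\,t>0,\ y\in\Z^d .
\]
For $t$ beyond an a.s.\ finite random time, $\mathcal M$ can be replaced by a deterministic constant.
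\item If $1/q+1/r=2/d$, the same statements hold for $y=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also gives $\mathbb E[\theta(0)A_t(0)]\le\mathbb E[g(0)]$. Hence \eqref{eq:new} implies the annealed estimate $\mathbb E[\theta(0)\sup_y\hk(t,0,y)]\le c\,t^{-d/2}$ for all $t>0$. For the VSRW compare \cite[Theorem~1.9]{ACSY26}.
\end{remark}

\subsection{On-diagonal bound}
If $d=2$ and $q=\infty$, we replace $q$ by a large finite number, which is allowed because $g\ge1$. Then
\begin{equation}\label{eq:delta}
 \delta:=\frac{2/d-1/q-1/r}{1-1/r}\in[0,1),\qquad \frac2d-\delta=\frac{1-\delta}r+\frac1q\in[0,1].
\end{equation}
The next lemma is a form of the weighted Sobolev inequality of \cite{ADS15}.

\begin{lemma}\label{lem:fk}
Suppose that Assumption~\ref{ass:g} holds, and that \eqref{eq:sob} holds for functions supported in the finite set $F$. Then all such functions satisfy, with $c=c(d,q,r,C_0)$,
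\[
 \|f\|^2\le c\,C_{\mathrm S}^2\,\theta(F)^\delta g(F)^{2/d-\delta}\,\cE(f)\le c\,C_{\mathrm S}^2\,g(F)^{2/d}\,\cE(f).
\]
\end{lemma}

\begin{proof}
Define $r_0$, $m$ and $\beta$ by $1/r_0=2/d-1/q$, $2/m=1-1/r_0$ and $\beta=m(d-1)/d$. Then $\beta\ge1$ and $(2\beta-2)/m=1-1/q$. We apply \eqref{eq:sob} to $|f|^\beta$ and use the Cauchy--Schwarz and H\"older inequalities:
\[
 \|f\|_{\ell^m}^{2\beta}\le\beta^2C_{\mathrm S}^2\,\cE(f)\sum_{z\in F}\nu^\om(z)|f(z)|^{2\beta-2}
 \le\beta^2C_{\mathrm S}^2\,\cE(f)\,\|\nu^\om\|_{\ell^q(F)}\|f\|_{\ell^m}^{2\beta-2}.
\]
Moreover $\|f\|^2\le\|\theta\|_{\ell^{r_0}(F)}\|f\|_{\ell^m}^2$. Since $1/r_0=\delta+(1-\delta)/r$, we have $\|\theta\|_{\ell^{r_0}(F)}\le\theta(F)^\delta\|\theta\|_{\ell^r(F)}^{1-\delta}$. This gives the first inequality, and the second follows from $\theta\le C_0g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We adapt Nash's argument \cite{Na58}. For finite $U\ni x$ set
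\begin{equation}\label{eq:u}
 u_s:=p_U(s,x,\cdot),\qquad Y(s):=\|u_s\|^2=p_U(2s,x,x),\qquad \bar g(s):=\sum_zu_s(z)g(z).
\end{equation}
For every $k>0$, Markov's inequality gives
\begin{equation}\label{eq:markov}
 g(\{u_s>k\})\le\bar g(s)/k .
\end{equation}
Since $u_s^2\le(u_s-k)_+^2+2ku_s$ and $\sum_zu_s(z)\theta(z)\le1$, Lemma~\ref{lem:fk} yields $Y\le c\,(\bar g/k)^{2/d}\cE(u_s)+2k$. We choose $k=Y/4$ and use $Y'=-2\cE(u_s)$ to get $(Y^{-2/d})'\ge c\,\bar g^{-2/d}$. By Jensen's inequality,
\[
 Y(t)^{-2/d}\ge c\,t\Big(\frac1t\int_0^t\bar g(s)\md s\Big)^{-2/d}\ge c\,t\,A_t(x)^{-2/d}.
\]
It remains to let $U\uparrow V$.
\end{proof}

\subsection{Maximal inequality for the perturbed heat equation}
Let $U$ be finite, and let $u_s\ge0$ vanish outside $U$ and solve $\partial_su=\cL u$ on $U$. For $\psi\colon V\to\mathbb R$ put $w_s:=\me^\psi u_s$ and
\[
 \Gamma_\psi(f):=\sum_{z}f(z)^2\sum_{z'\sim z}\om(z,z')\sinh^2\big(\psi(z)-\psi(z')\big).
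\]
Recall that $\sinh(\la a)\le a\sinh\la$ for $a\in[0,1]$ and $\la\ge0$. Hence, if $\psi$ is $\la$-Lipschitz for $\dth$,
\begin{equation}\label{eq:lip}
 \Gamma_\psi(f)\le C_{\deg}\sinh^2(\la)\,\|f\|^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
For $k\ge0$ and $v_s:=(w_s-k)_+$ we have $\partial_s\|v_s\|^2+\cE(v_s)\le2\,\Gamma_\psi(w_s\one_{\{w_s>k\}})$.
\end{lemma}

\begin{proof}
The functions $v$ and $v+k-w$ are non-negative and have disjoint supports. Therefore
\[
 -\tfrac12\partial_s\|v\|^2=\cE(\me^\psi v,\me^{-\psi}w)\ge\cE\big(\me^\psi v,\me^{-\psi}(v+k)\big).
\]
Fix an edge, use the indices $1,2$ for values at its endpoints, and put $b=\psi_1-\psi_2$. Its contribution to the right-hand side is its conductance times
\[
 (v_1-v_2)^2-(\cosh b-1)\big(2v_1v_2+k(v_1+v_2)\big)-k(v_1-v_2)\sinh b .
\]
Let $\tilde w=w\one_{\{w>k\}}$. Both $2v_1v_2+k(v_1+v_2)$ and $k^2\one_{\{v_1\neq v_2\}}$ are at most $\tilde w_1^2+\tilde w_2^2$, and $\cosh b-1\le\frac12\sinh^2b$. By Young's inequality the last display is at least $\frac12(v_1-v_2)^2-(\tilde w_1^2+\tilde w_2^2)\sinh^2b$. Summing over the edges proves the claim.
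\end{proof}

The following De Giorgi iteration uses no spatial cut-off functions.

\begin{prop}\label{prop:max}
Let $t,k>0$, $H,\gamma\ge0$ and $\delta\in(0,1]$. Suppose that for all $\ve\in(0,1]$ and all $f$ supported in $U$,
\begin{equation}\label{eq:form}
 \Gamma_\psi(f)\le\ve\,\cE(f)+H\ve^{-\gamma}\|f\|^2 .
\end{equation}
Suppose also that, for some continuous $\Lambda>0$, all $s\in[t/2,t]$ and all $f$ supported in $\{w_s>k\}$,
\begin{equation}\label{eq:fk}
 \|f\|^2\le\Lambda(s)\,\theta(\supp f)^\delta\,\cE(f).
\end{equation}
Set $Z:=\sup_{t/2\le s\le t}\|(w_s-k)_+\|^2+\int_{t/2}^t\cE((w_s-k)_+)\md s$. There is $c_0=c_0(\gamma,\delta)>0$ such that $w_t\le2k$ whenever
\begin{equation}\label{eq:small}
 B\,(Z/k^2)^\delta\le c_0,\qquad\text{where } B:=\frac{(1+Ht)^2}{t^2}\int_{t/2}^t\Lambda(s)\md s .
\end{equation}
\end{prop}

\begin{proof}
Let $k_j=(2-2^{-j})k$, $t_j=(1-2^{-j-1})t$, $v^j=(w-k_j)_+$ and
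\[
 Z_j=\sup_{t_j\le s\le t}\|v^j_s\|^2+\int_{t_j}^t\cE(v^j_s)\md s .
\]
This sequence is non-increasing and $Z_0=Z$. On $\{w>k_{j+1}\}$ we have $w\le2^{j+3}v^j$. We integrate Lemma~\ref{lem:energy} at level $k_{j+1}$ and average the initial time over $[t_j,t_{j+1}]$. With \eqref{eq:form} this gives
\[
 Z_{j+1}\le c\,4^j\Big(\ve Z_j+\ve^{-\gamma}\,\frac{1+Ht}{t}\int_{t_j}^t\|v^j_s\|^2\md s\Big).
\]
For $j\ge1$ and $s\in[t_j,t]$ we have $\theta(\supp v_s^j)\le4^jZ_{j-1}/k^2$. So by \eqref{eq:fk} and the Cauchy--Schwarz inequality,
\[
 \int_{t_j}^t\|v^j_s\|^2\md s\le Z_j^{1/2}\int_{t_j}^t\|v^j_s\|\md s\le Z_j\Big(\int_{t/2}^t\Lambda(s)\md s\Big)^{1/2}\Big(\frac{4^jZ_{j-1}}{k^2}\Big)^{\delta/2}.
\]
Thus $z_j:=B^{1/\delta}Z_j/k^2$ satisfies $z_{j+1}\le c\,8^jz_{j-1}(\ve+\ve^{-\gamma}z_{j-1}^{\delta/2})$. We may assume $0<z_j\le1$ for all $j$, and choose $\ve=z_{j-1}^{\delta'}$ with $\delta'=\delta/(2+2\gamma)$. Then $z_{j+1}\le c\,8^jz_{j-1}^{1+\delta'}$, which forces $z_j\to0$ if $z_0$ is small enough. Since $Z_j\ge\|(w_t-2k)_+\|^2$, the claim follows.
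\end{proof}

\subsection{Gaussian bounds}
For $R>0$ and $\ell=\arsinh(R/t)$ we have
\begin{equation}\label{eq:sinh}
 t\sinh^2(\kappa\ell)\le4\kappa^2t\sinh^2(\ell/2)\le\kappa^2t\,\ell\sinh\ell=\kappa^2\Phi(R,t),\qquad0\le\kappa\le\tfrac12 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Now $\delta>0$. We keep the notation \eqref{eq:u} and prove bounds that are uniform in $U$. Let $M:=1+A_t(x)+\me^{-\sqrt t}/\theta(x)$, which we may assume to be finite. Since $sA_s(x)$ increases in $s$, part (i) gives
\begin{equation}\label{eq:L2}
 \|u_s\|^2\le c\,(t/s)^{1+d/2}\,Mt^{-d/2},\qquad0<s\le t .
\end{equation}

\emph{Step 1: a uniform bound.} Take $\psi=0$, $H=0$ and $k=LMt^{-d/2}$ with $L\ge1$. By Lemma~\ref{lem:fk} and \eqref{eq:markov}, condition \eqref{eq:fk} holds with $\Lambda(s)=c\,(\bar g(s)/k)^{2/d-\delta}$. By Lemma~\ref{lem:energy} and \eqref{eq:L2}, $Z\le cMt^{-d/2}$. Jensen's inequality bounds the left-hand side of \eqref{eq:small} by
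\begin{equation}\label{eq:check}
 \frac ct\Big(\frac{t^{d/2}}L\Big)^{2/d-\delta}\Big(\frac{t^{d/2}}{L^2M}\Big)^{\delta}\le c\,L^{-2/d}.
\end{equation}
The same computation works with any final time in $[t/2,t]$. Hence Proposition~\ref{prop:max} provides a constant $L_1\ge1$ with
\begin{equation}\label{eq:sup}
 u_s\le L_1Mt^{-d/2},\qquad s\in[t/2,t].
\end{equation}

\emph{Step 2: a weighted $\ell^2$-bound.} This step is in the spirit of \cite{Gr97,Fo11}. Let $\varrho=\dth(x,\cdot)$ and $Y(\la,s)=\|\me^{\la\varrho}u_s\|^2$. We claim that
\begin{equation}\label{eq:weighted}
 Y(\la,s)\le c\,Mt^{-d/2}\exp(c\,t\sinh^2\la),\qquad\la>0,\ s\in[t/2,t].
\end{equation}
By Lemma~\ref{lem:energy} with $k=0$ and \eqref{eq:lip}, $\partial_sY(\la,s)\le c\sinh^2(\la)Y(\la,s)$. Put $\la_j=2^j\la$ and $s_j=4^{-j}s$, and let $J\ge0$ be minimal with $\la_J\ge1$. For $j<J$ we have $\la_{j+1}<2$, so
\[
 Y(\la_j,s_j)^2\le Y(0,s_j)\,Y(\la_{j+1},s_j)\le Y(0,s_j)\,\me^{c\la^2t}\,Y(\la_{j+1},s_{j+1}).
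\]
By \eqref{eq:L2}, the numbers $y_j=\log(Y(\la_j,s_j)\,t^{d/2}/M)$ therefore satisfy $y_j\le c(1+j+\la^2t)+\frac12y_{j+1}$ for $j<J$. Further, $Y(\la_J,0)=1/\theta(x)\le M\me^{\sqrt t}$ and $s_J\sinh^2\la_J\le c\,t\sinh^2\la$. As $\log t\le2\sqrt t$, this gives $y_J\le c(\sqrt t+t\sinh^2\la)$. Since $2^{-J}\le1\wedge\la$, we obtain
\[
 y_0\le c\,(1+\la\sqrt t+t\sinh^2\la)\le c\,(1+t\sinh^2\la),
\]
which is \eqref{eq:weighted}.

\emph{Step 3: conclusion.} By \eqref{eq:sup} we may assume that $R:=\dth(x,y)>0$. Write $\ell=\arsinh(R/t)$ and $\Phi=R\ell$. We use \eqref{eq:weighted} with $\la$ a small multiple of $\ell$. By \eqref{eq:sinh} there is a constant $\kappa_1\in(0,1)$ such that
\begin{equation}\label{eq:tail}
 \|u_s\one_{\{\varrho>R/2\}}\|^2\le c\,Mt^{-d/2}\me^{-\kappa_1\Phi},\qquad s\in[t/2,t].
\end{equation}
Now let $\kappa=\delta\kappa_1/4$, $\psi=\kappa\ell\,(\varrho\wedge R-R/2)_+$ and $k=LMt^{-d/2}$ with $L\ge L_1$. Then $0\le\psi\le\psi(y)=\kappa\Phi/2$. By \eqref{eq:lip} and \eqref{eq:sinh}, $\Gamma_\psi(f)\le H\|f\|^2$ with $Ht\le c\Phi$. By \eqref{eq:sup}, $\{w_s>k\}\subset\{\varrho>R/2\}$. Hence Lemma~\ref{lem:energy} and \eqref{eq:tail} give
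\[
 Z\le c\,(1+\Phi)\,Mt^{-d/2}\me^{(\kappa-\kappa_1)\Phi}.
\]
Condition \eqref{eq:fk} holds with $\Lambda(s)=c\,(\me^{\kappa\Phi/2}\bar g(s)/k)^{2/d-\delta}$. As in \eqref{eq:check}, the left-hand side of \eqref{eq:small} is at most
\[
 c\,L^{-2/d}(1+\Phi)^3\me^{(2\kappa-\delta\kappa_1)\Phi}\le c\,L^{-2/d}.
\]
For a large constant $L$, Proposition~\ref{prop:max} yields $u_t(y)\le2LMt^{-d/2}\me^{-\kappa\Phi/2}$. Finally let $U\uparrow V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Let $g=1+(\nu^\om)^q+\theta^r$, where a term with infinite exponent is omitted. Then Assumption~\ref{ass:g} holds with a deterministic $C_0$. Consider the finite measure $\mathrm d\mathbb P_\theta=\theta(0)\md\mathbb P$ and the operators
\[
 T_sf:=\sum_{z}\hk(s,0,z)\,\theta(z)\,f\circ\tau_z .
\]
By stationarity and the symmetry of the heat kernel, $(T_s)$ is a sub-Markovian semigroup that is symmetric with respect to $\mathbb P_\theta$. It is therefore contractive on $L^1(\mathbb P_\theta)$ and $L^\infty(\mathbb P_\theta)$. It is strongly continuous on $L^1(\mathbb P_\theta)$ by dominated convergence.

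The function $f=g(0)/\theta(0)$ lies in $L^1(\mathbb P_\theta)$, and $A_t(0)=\frac1t\int_0^tT_sf\md s$. The Hopf--Dunford--Schwartz theorem \cite[Section~VIII.7]{DS58} states that $A^*:=\sup_{t>0}A_t(0)$ satisfies $\mathbb P_\theta[A^*>L]\le c\,\mathbb E[g(0)]/L$, and that $A_t(0)$ converges a.s.\ as $t\to\infty$ to a $(T_s)$-invariant function $\bar f\in L^1(\mathbb P_\theta)$. Letting $t\downarrow0$ shows that $A^*\ge f\ge C_0^{-1}\vee\theta(0)^{-1}$. So Theorem~\ref{thm:main} gives the bounds with $\mathcal M=cA^*$.

It remains to show that $\bar f$ is constant. For $a>0$ we have $T_1(\bar f-a)_+\ge(\bar f-a)_+$, and equality holds because $T_1$ contracts $L^1$. Thus $h=\bar f\wedge a$ is invariant, and
\[
 0=\int h\,(h-T_1h)\md\mathbb P_\theta\ge\frac12\sum_z\mathbb E\big[\theta(0)\,\hk(1,0,z)\,\theta(z)\,(h\circ\tau_z-h)^2\big].
\]
Hence $h$ is shift invariant, and so it is constant by ergodicity.
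\end{proof}

\section{Optimality of the moment condition}\label{sec:opt}

\begin{theorem}\label{thm:opt}
Let $d\ge2$, $q\in[1,\infty]$ and $r\in(1,\infty]$ with $1/q+1/r\ge2/d$. There is a stationary ergodic environment on $\Z^d$ with $\nu^\om(0)\in L^q(\mathbb P)$ and $\theta(0)\in L^r(\mathbb P)$ such that
\begin{equation}\label{eq:fail}
 \limsup_{t\to\infty}\;t^{d/2}\sup_{y}\hk(t,0,y)=\infty\qquad\mathbb P\text{-a.s.}
\end{equation}
Moreover, $1/\theta$ is bounded, $\theta\equiv1$ if $r=\infty$, and $\om$ is bounded if $d\ge3$.
\end{theorem}

Away from the borderline, traps of bounded size are the known obstruction, see \cite{ADS16,BS22}. On the borderline we need traps that extend over many scales. By increasing the exponents, we may assume throughout this section that $1/q+1/r=2/d$. Since $r>1$, we then have $\kappa:=d-2+d/q>0$. As before, terms with an infinite exponent are omitted from sums.

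\subsection{A trap with concentrated exit time}
Let $\rho\in\mathbb N$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The \emph{trap of radius $\rho$} is the box $Q=[-\rho,\rho]^d\cap\Z^d$ with
\[
 \om(z,z')=\big(\langle\tfrac{z+z'}2\rangle/\rho\big)^{d/q},\qquad\theta(z)=\big(\rho/\langle z\rangle\big)^{d/r},\qquad z,z'\in Q,\ z\sim z' .
\]
It satisfies $\om\le c$, $\theta\ge c$ and
\begin{equation}\label{eq:cost}
 \sum_{e\subset Q}\big(1+\om(e)^{-q}\big)+\sum_{z\in Q}\big(1+\theta(z)^r\big)\le c\,\rho^d\log\rho .
\end{equation}
Let $\zeta$ be the hitting time of $\partial Q=\{|z|_\infty=\rho\}$, and set $T:=\kappa^{-1}\rho^2\log\rho$.

\begin{lemma}\label{lem:trap}
As $\rho\to\infty$, $\zeta/T\to1$ in $\Prob_0$-probability.
\end{lemma}

\begin{proof}
Let $f(z)=\log\langle z\rangle$. Since $d/q+d/r=2$, Taylor expansion gives on $Q\setminus\partial Q$
\[
 \cL f(z)=\rho^{-2}\big(\kappa+O(1/\langle z\rangle)\big),\qquad\frac1{\theta(z)}\sum_{z'\sim z}\om(z,z')\big(f(z')-f(z)\big)^2\le c\rho^{-2}.
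\]
The network on $\Z^d$ with conductances $\langle\frac{z+z'}2\rangle^{d/q}$ is transient, because $\langle z\rangle^{-\kappa/2}$ is superharmonic outside a finite set. So the expected time spent in $\{|z|\le R\}$ before $\zeta$ is at most $c_R\,\rho^{d/q+d/r}=c_R\,\rho^2$. By Dynkin's formula,
\[
 \log\rho+O(1)=f(X_\zeta)=\kappa\rho^{-2}\zeta+N_\zeta+\Delta ,
\]
where $N$ is a martingale with $N_0=0$ and $\Mean_0[N_\zeta^2]\le c\rho^{-2}\Mean_0[\zeta]$, and where $\Mean_0|\Delta|\le c_R+cR^{-1}\rho^{-2}\Mean_0[\zeta]$ for every $R$. Taking expectations, with $R$ large, gives $\Mean_0[\zeta]\le cT$. Hence both $N_\zeta$ and $\Delta$ are $o(\log\rho)$ in $L^1$.
\end{proof}

\subsection{Reduction to periodic environments}
Let $(\om,\theta)$ be $n_0\Z^d$-periodic. A \emph{modification} of it is an $n\Z^d$-periodic environment $(\om',\theta')$ with $n_0\mid n$. Its \emph{cost} is
\[
 n^{-d}\sum_{e:\,\om'(e)\ne\om(e)}\big(1+\om'(e)^{-q}\big)+n^{-d}\sum_{z:\,\theta'(z)\ne\theta(z)}\big(1+\theta'(z)^r\big),
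\]
where the sums run over one period. We write $p'$ for its heat kernel.

\begin{prop}\label{prop:step}
There is $c_*=c_*(d)>0$ with the following property. For every $\ve\in(0,1)$, every periodic environment has a modification of cost at most $\ve$ such that a proportion at least $c_*$ of the sites $x$ satisfy
\begin{equation}\label{eq:bad}
 p'(t,x,y)>\ve^{-1}t^{-d/2}\qquad\text{for some } t\ge1/\ve \text{ and } y\in\Z^d .
\end{equation}
Each new value is a value from a trap or, if $d=2$, a conductance larger than $1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Starting from $\om\equiv1$ and $\theta\equiv1$, we apply the proposition repeatedly with $\ve_j\le2^{-j}$. This gives environments $\xi_j$ with periods $n_j$. Let $(Z_j)$ be Haar distributed on the inverse limit of the groups $(\Z/n_j\Z)^d$, on which $\Z^d$ acts ergodically. In the sequence $\tau_{Z_j}\xi_j$, a given coordinate changes at step $j$ with probability at most $\ve_j$. So every coordinate is a.s.\ eventually constant, and the limit is stationary and ergodic. For finite exponents, $\mathbb E[\om(e)^{-q}]$ and $\mathbb E[\theta(0)^r]$ are at most $1+\sum_j\ve_j$. The case of infinite exponents and the boundedness claims follow from the form of the new values.

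By periodicity there is $R_j$ such that \eqref{eq:bad} for $\xi_j$ persists when the walk is killed at distance $R_j$ from $x$. We choose the later $\ve_i$ so small that the ball of radius $R_j+1$ around $0$ is changed after step $j$ with probability at most $c_*/2$. Then, for each $j$, the limit environment satisfies \eqref{eq:bad} with $x=0$ and $\ve=\ve_j$ with probability at least $c_*/2$. By Fatou's lemma the event in \eqref{eq:fail} has positive probability. It is shift invariant, since $\hk(t+1,x,y)\ge\Prob_x[X_1=x']\,\hk(t,x',y)$. Hence it has probability one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} for $d\ge3$]
Let $\rho\to\infty$, let $n\sim\rho(\log\rho)^{2/5}$ be a multiple of $n_0$, and centre a trap at each point of $n\Z^d$. By \eqref{eq:cost} the cost tends to $0$, while $T/n^2\to\infty$.

Let $D=\{n/8\le|z|_\infty\le n/4\}$ and $U=\{n/16<|z|_\infty<n/2\}$. On $U$ the environment is the old, uniformly elliptic one. The Gaussian estimates and the Harnack inequality of \cite{De99} give $\int_0^\infty p_U(t,z,x)\md t\ge c'n^{2-d}$ for all $z,x\in D$, with $c'>0$ independent of $n$. The walk started at $0$ reaches $D$ after time $\zeta$. So by Lemma~\ref{lem:trap} and the strong Markov property, for large $\rho$,
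\[
 \int_{T/2}^\infty p'(t,0,x)\md t\ge\tfrac12c'n^{2-d},\qquad x\in D .
\]
Since $\int_{T/2}^\infty t^{-d/2}\md t=o(n^{2-d})$, every $x\in D$ satisfies \eqref{eq:bad} with $y=0$.
\end{proof}

\subsection{The planar case}
For $d=2$, a trap of cost $\ve$ only has $T\approx\ve n^2$, and the argument above breaks down. We therefore let the walk leave the trap through a network on which the weak $L^1$ maximal inequality for the heat semigroup has a large constant. The use of time delays for this purpose goes back to Ornstein \cite{Or68}, see also \cite{Ta15}.

Let $\mathcal G_{m,\ell}$ be the planar graph formed by the path $0,1,\dots,m-1$, a further vertex $o$, and for each $i<m$ a path from $o$ to $i$ with $\ell$ interior vertices.

\begin{lemma}\label{lem:network}
Let $K\in\mathbb N$ and $m=2^K$. There are $\ell$, conductances $\bar\om$ and a rational speed measure $\pi$ on $\mathcal G_{m,\ell}$ whose heat kernel $\bar p$ satisfies $\sup_{s>0}\bar p(s,o,i)>K/5$ for at least $m/2$ indices $i$. Here $\pi(i)=1/m$ for $0\le i<m$, and with $\ell$ fixed the other values of $\pi$ can be taken arbitrarily small.
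\end{lemma}

\begin{proof}
Let $Y$ be the chain on $\{0,\dots,m-1\}$ that crosses $\{i-1,i\}$ at rate $\eta^{2k-1}$ in either direction, where $2^{k-1}$ is the largest power of $2$ dividing $i$. Inside a dyadic block of length $2^k$ all rates are at least $\eta^{2k-1}$, and the exit rates are at most $\eta^{2k+1}$. So as $\eta\to0$, at times $\sim\eta^{-2k}$ the chain is asymptotically uniform on the block of length $2^k$ in which it started.

Write $i=\sum_{k=1}^Ki_k2^{k-1}$ with $i_k\in\{0,1\}$, and set $s_i=1+\sum_ki_k\eta^{-2k}$. If $i_k=1$, then $s_i-s_j\sim\eta^{-2k}$ for the $2^{k-1}$ indices $j$ in the lower half of the block of length $2^k$ containing $i$. Therefore
\[
 \lim_{\eta\to0}\sum_{j<i}\Prob_j[Y_{s_i-s_j}=i]=\frac12\sum_ki_k .
\]
The limit is at least $K/4$ for at least half of the indices $i$. Fix $\eta$ so that these sums exceed $K/5$.

Next extend $Y$ to $\mathcal G_{m,\ell}$. From $o$ it enters each of the $m$ paths at rate $\ell$, and it moves forward along the $j$-th path at rate $\ell/s_j$. As $\ell\to\infty$, the arrival time through the $j$-th path tends to $s_j$ in probability. Hence, for large $\ell$, we have $m\,\Prob_o[Y_{s_i}=i]>K/5$ for the same indices $i$.

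Finally, give mass $\beta^a$ to the vertices at distance $a\ge1$ from $\{0,\dots,m-1\}$. Define the conductance of an edge as its forward rate times the mass of its initial vertex. The resulting reversible chain differs from $Y$ only by backward rates of order $\beta$. Any small rational $\beta$ will do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} for $d=2$]
\emph{Construction.} Take the network of Lemma~\ref{lem:network}. We represent its vertices $v$ by disjoint closed rectangles $R_v\subset(0,1)^2$ of area $\pi(v)/4$. The rectangles $R_0,\dots,R_{m-1}$ have width $1/2$ and lie above one another. The interior vertices of the $i$-th path form a row to the left of $R_i$, and $R_o$ is a tall thin rectangle further to the left. Each edge $\{v,v'\}$ is then represented by an axis-parallel segment of some length $l_{vv'}$. These segments are disjoint and meet the rectangles only at their endpoints. We take all coordinates rational, and let $n\to\infty$ along multiples of $n_0$ and of the denominators.

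Fix $h\in\mathbb N$ and $\ve'>0$, and put $\rho=\lfloor n\sqrt{\ve'/\log n}\rfloor$, so that $T\sim\ve'n^2/\kappa$. By Lemma~\ref{lem:trap} there is $S=S_n\to\infty$, with $S\le\log n$, such that $S(\zeta-T)/n^2\to0$ in probability. We dilate the picture by $n$ and make the following changes periodically.
\begin{enumerate}[(a)]
\item A trap of radius $\rho$, with centre $y$, is placed in the middle of $nR_o$.
\item Let the grid $W_v$ consist of the boundary of $nR_v$ and the horizontal and vertical lines of $h\Z^2$ inside it. For $v=o$ we remove the part inside the trap and add the boundary of the trap. All edges of the grids get conductance $n^2$.
\item Each edge on the segment representing $\{v,v'\}$ gets conductance $S\,\bar\om(v,v')\,l_{vv'}n$.
\end{enumerate}
The cost is at most $c/h+c\ve'+o(1)$. We fix $h$ and $\ve'$, independently of $K$, so that it is eventually below $\ve$.

\emph{Convergence to the finite network.} Let $\bar\theta$ be the mean of $\theta$, and set $t_n=\bar\theta n^2/(4S)$ and $U=(0,n)^2\cap\Z^2$. Until the end of the proof, $\cE$, $\|\cdot\|$ and $p_U$ refer to the new environment. Since $r>1$, the trap has mass $O(\rho^2)=o(n^2)$, so $\theta'(nR_v)\sim St_n\pi(v)$. Fix $\la>0$ and arbitrary points $b_v\in W_v$, and define
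\[
 a_n(f)=\frac1S\min\Big\{\cE(F)+\frac\la{t_n}\|F\|^2:\ \supp F\subset U,\ F(b_v)=f(v)\text{ for all }v\Big\}.
\]
We claim that
\begin{equation}\label{eq:conv}
 a_n(f)\to\sum_{\{v,v'\}}\bar\om(v,v')\big(f(v)-f(v')\big)^2+\la\sum_v\pi(v)f(v)^2 .
\end{equation}
For the upper bound take $F=F_0(\cdot/n)$. Here $F_0$ is Lipschitz, is bounded by $\max|f|$, equals $f(v)$ on $R_v$, is affine on each segment, and is supported in an arbitrarily small neighbourhood of the picture. The segments produce the first sum in \eqref{eq:conv}. The grids and the trap carry no energy, and the unchanged edges contribute $O(1)=o(S)$ to $\cE(F)$. The mass term tends to $4\la\int F_0^2$, which is arbitrarily close to the second sum.

For the lower bound let $F$ be the minimiser, so that $\cE(F)=O(S)$. Each $W_v$ is connected with diameter $O(n)$, so $|F-f(v)|^2=O(S/n)$ on $W_v$. The Cauchy--Schwarz inequality along the segments then gives the first sum. Every site of $nR_v$ outside the trap is joined to $W_v$ by a horizontal path of at most $h$ edges, whose conductances are bounded below. Hence the sum of $|F-f(v)|^2$ over these sites is $O(Sn)=o(n^2)$. This gives the second sum and proves \eqref{eq:conv}.

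By the Schur complement formula, the inverse of the matrix of $a_n$ has entries
\[
 S\int_0^\infty\me^{-\la t/t_n}p_U(t,b_v,b_{v'})\md t=\int_0^\infty\me^{-\la s}\,\frac{\bar\theta n^2}4\,p_U(st_n,b_v,b_{v'})\md s .
\]
By \eqref{eq:conv} these converge to $\int_0^\infty\me^{-\la s}\bar p(s,v,v')\md s$. The convergence is uniform in the points $b_v$, since they were arbitrary. From any $x\in nR_i$ the walk hits $W_i$ in expected time $O(1)=o(t_n)$, so by the strong Markov property we may replace $b_i$ by $x$. The continuity theorem for Laplace transforms now shows that, for every bounded interval $I\subset(0,\infty)$,
\[
 \frac{\bar\theta n^2}4\int_Ip_U(st_n,b,x)\md s\to\int_I\bar p(s,o,i)\md s\qquad\text{uniformly in }b\in W_o,\ x\in nR_i .
\]

\emph{Conclusion.} Let $i$ be one of the indices in Lemma~\ref{lem:network}. Let $I$ be an interval on which $\bar p(\cdot,o,i)>K/5$, and let $I'$ be the concentric interval of twice the length. The walk from $y$ is in $W_o$ at time $\zeta$, and $(\zeta-T)/t_n\to0$ in probability. Thus, uniformly in $x\in nR_i$,
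\[
 \int_{I'}p'(T+st_n,y,x)\md s\ge(1-o(1))\,\frac{4K\,|I|}{5\,\bar\theta n^2}.
\]
For large $n$ there is therefore $t\ge T/2$ with $p'(t,x,y)\ge K/(3\bar\theta n^2)$, and then $t\,p'(t,x,y)\ge\ve'K/(7\kappa\bar\theta)$. This exceeds $1/\ve$ if $K$ was chosen large enough. The rectangles $R_i$ in question have total area at least $1/8$.
\end{proof}

\section{Upper bounds under spatial integrability}\label{sec:det}
We now turn to the setting of \cite{ADS19} and drop Assumptions~\ref{ass:graph} and \ref{ass:g}. Fix $x\in V$. We write $|z|=d(x,z)$, $B(n)=\{z:|z|\le n\}$ and $\|f\|_{p,B}=(|B|^{-1}\sum_{z\in B}|f(z)|^p)^{1/p}$.

\begin{assumption}\label{ass:det}
Let $d'\ge d\ge2$, $\sigma>0$, and let $p,q,r\in(1,\infty]$ satisfy
\begin{equation}\label{eq:pqr}
 \frac1p+\frac1q<\frac2{d'-1},\qquad\frac1q+\frac1r<\frac2{d'} .
\end{equation}
There are constants $C_{\mathrm{reg}},C_{\mathrm S},C_{\mathrm{int}}$ and $N\ge1$ such that for all $n\ge N$:
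\begin{enumerate}[(i)]
\item $|B(n)|\le C_{\mathrm{reg}}n^d$;
\item $\|f\|_{\ell^{d'/(d'-1)}}\le C_{\mathrm S}\,n^{1-d/d'}\sum_e|\nabla f(e)|$ for all $f$ supported in $B(n)$;
\item $\|\mu^\om\|_{p,B(n)}+\|\nu^\om\|_{q,B(n)}+\|\theta\|_{r,B(n)}+\|1/\theta\|_{\sigma,B(n)}\le C_{\mathrm{int}}$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:det}
Under Assumption~\ref{ass:det} there are $c_3,c_4,\beta>0$, independent of $x$ and $N$, such that for all $t\ge N^2$ and $y\in V$,
\[
 \hk(t,x,y)\le c_3\,t^{-d/2}\exp\bigg(-c_4\Phi(\dth(x,y),t)-c_4\Big(\frac{d(x,y)}{\sqrt t}\Big)^{\beta}\bigg).
\]
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem~3.2]{ADS19} imply Assumption~\ref{ass:det}, with $\sigma=q$ and the same threshold $N$. Indeed, let $p_0$ be the exponent called $p$ there. By H\"older's inequality their assumption bounds $\|\mu^\om\|_{p,B(n)}$ for $\frac1p=\frac1r+\frac1{p_0}\frac{r-1}r$. Their condition, which is \eqref{eq:old} with $d'$ in place of $d$, reads $1/p+1/q<2/d'$. Since $p\le r$, it implies \eqref{eq:pqr}.
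\end{remark}

By decreasing the exponents we may assume that they are finite. We set $g=1+(\mu^\om)^p+(\nu^\om)^q+\theta^r+\theta^{-\sigma}$, so that $g(B(n))\le c\,n^d$ for $n\ge N$.

\subsection{A trace inequality}
Bella and Sch\"affner \cite{BS21,BS22} gain one dimension by using the Sobolev inequality on well-chosen spheres. Spheres in a general graph need not satisfy such an inequality, so we work with annuli of all widths instead.

\begin{prop}\label{prop:trace}
There is $\gamma>0$ such that the following holds for every power of two $n\ge N$. There is a set $J\subset\{0,\dots,n-1\}$ with $|J|\ge n/2$ such that, for all finitely supported $f$ and all $\ve\in(0,1]$,
\[
 \sum_{|z|\in J\cup(J+1)}\mu^\om(z)f(z)^2\le\ve\,n^2\cE(f)+c\,\ve^{-\gamma}\|f\|^2 .
\]
\end{prop}

\begin{proof}
\emph{Choice of $J$.} Fix $\alpha_0>0$ so small that $a=(d'-1+\alpha_0)/p$ and $b=(d'-1+\alpha_0)/q$ satisfy $a<d'-1$ and $a+b<2$. For a dyadic interval $I=[j\ell,(j+1)\ell)\subset[0,n)$ with $\ell\in\{1,2,4,\dots,n\}$, let
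\[
 V_I=\{z:(j-1)\ell\le|z|<(j+2)\ell\}\subset B(2n).
\]
Call $I$ bad if $g(V_I)>C_1n^d(\ell/n)^{1-\alpha_0}$. For fixed $\ell$, each vertex lies in at most three of the sets $V_I$. So the bad intervals of length $\ell$ have total length at most $cC_1^{-1}n(\ell/n)^{\alpha_0}$. For large $C_1$, the set $J$ of integers in $[0,n)$ that lie in no bad interval has $|J|\ge n/2$.

From now on we consider only intervals that meet $J$. Set $v_\ell=\ve_0n^d(\ell/n)^{d'}$, with $\ve_0\in(0,1)$ to be fixed below. By H\"older's inequality,
\begin{equation}\label{eq:holder}
 \mu^\om(F)\le c\,v_\ell(n/\ell)^a,\qquad\nu^\om(F)\le c\,v_\ell(n/\ell)^b\qquad\text{for }F\subset V_I,\ |F|\le v_\ell .
\end{equation}

\emph{Comparison of quantiles.} We may assume $f\ge0$. Let $h_I\ge0$ be minimal such that $F_I=\{z\in V_I:f(z)>h_I\}$ has at most $v_\ell$ elements. If $h_I>0$, then $f\ge h_I$ at more than $v_\ell$ points of $V_I$. Since $v_1<1$, we have $f\le h_I$ on $V_I$ when $\ell=1$.

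Let $\ell<n$, let $\hat I$ be the dyadic parent of $I$, and put $\Delta=(h_I-h_{\hat I})_+$. Consider the cut-off function
\[
 \chi(z)=\Big(1-\ell^{-1}\dist\big(|z|,[(j-1)\ell,(j+2)\ell-1]\big)\Big)_+ .
\]
It equals $1$ on $V_I$, and every edge meeting its support lies in $V_{\hat I}$. We apply Assumption~\ref{ass:det}(ii) in $B(2n)$ to $\chi\cdot((f-h_{\hat I})_+\wedge\Delta)$ and get
\[
 \Delta\,v_\ell^{1-1/d'}\le c\,n^{1-d/d'}\Big(\Delta\,v_\ell/\ell+\nu^\om(F_{\hat I})^{1/2}\cE_{\hat I}(f)^{1/2}\Big).
\]
Here $\cE_{\hat I}$ is the energy of the edges in $V_{\hat I}$, and $c$ does not depend on $\ve_0$. As $n^{1-d/d'}v_\ell^{1/d'}=\ve_0^{1/d'}\ell$, we can fix $\ve_0$ so small that the first term on the right is absorbed. By \eqref{eq:holder}, $v_\ell\Delta^2\le c\,\ell^2(n/\ell)^b\cE_{\hat I}(f)$. Let $M_\ell^2=(n/\ell)^av_\ell\sum_{|I|=\ell}h_I^2$. Minkowski's inequality gives
\[
 M_\ell\le2^{(1+a-d')/2}M_{2\ell}+c\,n\,(\ell/n)^{(2-a-b)/2}\cE(f)^{1/2}.
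\]
Since $a<d'-1$ and $a+b<2$, summing over the dyadic $\ell<\ell_0$ yields, for any dyadic $\ell_0\le n$,
\begin{equation}\label{eq:sumM}
 \sum_{\ell<\ell_0}M_\ell^2\le c\,M_{\ell_0}^2+c\,n^2(\ell_0/n)^{2-a-b}\cE(f)\,\one_{\{\ell_0>1\}} .
\end{equation}

\emph{Summation.} Let $\bar h=\max_{|I|=\ell_0}h_I$, so that $M_{\ell_0}^2\le n^d\bar h^2$. Suppose that $|z|\in\{k,k+1\}$ with $k\in J$. Then $z\in V_I$ for every dyadic $I\ni k$. Take the longest such $I$ with $|I|\le\ell_0$ and $f(z)\le h_I$. Either $|I|=\ell_0$, or $z\in F_{\hat I}$. By \eqref{eq:holder},
\begin{equation}\label{eq:layer}
 \sum_{|z|\in J\cup(J+1)}\mu^\om(z)f(z)^2\le c\,n^d\bar h^2+c\sum_{\ell<\ell_0}M_\ell^2 .
\end{equation}
By H\"older's inequality, $\theta(F)\ge c\,|F|^{1+1/\sigma}n^{-d/\sigma}$ for $F\subset B(2n)$. Hence $n^d\bar h^2\le c\,(n/\ell_0)^{d'(1+1/\sigma)}\|f\|^2$. We insert this and \eqref{eq:sumM} into \eqref{eq:layer}, and choose the largest $\ell_0$ for which the coefficient of $n^2\cE(f)$ is at most $\ve$. The claim follows with $\gamma=d'(1+1/\sigma)/(2-a-b)$.
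\end{proof}

\subsection{Heat kernel bounds}
\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $n\ge\sqrt t$ be a power of two and $U=B(2n)$. Let $\psi$ satisfy \eqref{eq:form}; then so does $-\psi$. Lemma~\ref{lem:energy} with $k=0$ gives $\partial_s\|w_s\|^2+\frac12\cE(w_s)\le cH\|w_s\|^2$. So $\|w_s\|\le\me^{cHs}\|w_0\|$, and in Proposition~\ref{prop:max} with final time $s$ we have $Z\le c\,\me^{cHs}\|w_0\|^2$.

We use Lemma~\ref{lem:fk} with $d'$ in place of $d$, also in \eqref{eq:delta}, and with Sobolev constant $c\,n^{1-d/d'}$. It gives \eqref{eq:fk} with $\Lambda=c\,n^{2-d\delta}$. Thus Proposition~\ref{prop:max} yields
\[
 \max_Uw_s^2\le c\,n^{-d}(n^2/s)^{1/\delta}\me^{cHs}\|w_0\|^2 .
\]
For $s\ge1$ we combine this bound for $\psi$ and $-\psi$ by duality. For $s\le1$ we use instead the $\ell^2$-bound together with $\min_U\theta\ge c\,n^{-d/\sigma}$. In both cases, for some constant $m$,
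\begin{equation}\label{eq:killed}
 p_U(s,x,z)\le c\,n^{-d}\Big(\frac{n^2}{s\vee1}\Big)^{m}\exp\big(cHs-|\psi(z)-\psi(x)|\big),\qquad0<s\le n^2 .
\end{equation}

First let $\psi$ be a small constant times $\arsinh(\dth(x,y)/t)\,\dth(x,\cdot)$. By \eqref{eq:lip} and \eqref{eq:sinh},
\begin{equation}\label{eq:first}
 p_{B(2n)}(t,x,y)\le c\,n^{-d}(n^2/t)^m\exp\big(-c\,\Phi(\dth(x,y),t)\big).
\end{equation}
Next let $\psi(z)=\la\,|J\cap[0,|z|)|/n$ with $1\le\la\le n$. By Proposition~\ref{prop:trace}, \eqref{eq:form} holds with $H=c\la^{2+2\gamma}n^{-2}$. Moreover $\psi(x)=0$, and $\psi\ge\la/2$ outside $B(n)$. We choose $\beta=1/(1+\gamma)$ and $\la=(n/\sqrt{s\vee1})^\beta$, so that $Hs\le c$. Since $t\ge1$, \eqref{eq:killed} gives
\begin{equation}\label{eq:second}
 p_{B(2n)}(s,x,z)\le c\,n^{-d}\exp\big(-\tfrac14(n/\sqrt t)^\beta\big),\qquad s\le t,\ z\notin B(n).
\end{equation}

The function $D_n(s,z)=p_{B(2n)}(s,x,z)-p_{B(n)}(s,x,z)\ge0$ solves the heat equation in $B(n)$ and vanishes at $s=0$. By the maximum principle, $D_n(t,y)$ is bounded by the right-hand side of \eqref{eq:second} for every $y$. It is also bounded by \eqref{eq:first}. The geometric mean of the two bounds gives
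\[
 D_n(t,y)\le c\,n^{-d}\exp\big(-c\,\Phi(\dth(x,y),t)-c\,(n/\sqrt t)^\beta\big).
\]
Let $n_0$ be the least power of two with $n_0\ge\sqrt t$. Then $\hk(t,x,y)$ is the sum of $p_{B(2n_0)}(t,x,y)$ and of $D_n(t,y)$ over the powers of two $n>n_0$. By \eqref{eq:first}, the first term obeys the last bound with $n=n_0$. The term with index $n$ vanishes unless $d(x,y)\le2n$. Summing over $n$ completes the proof.
\end{proof}

\subsection{Optimality of the exponents in Theorem~\ref{thm:det}}
Consider $\Z^d$ with $d'=d\ge3$. By Theorem~\ref{thm:opt} and the spatial ergodic theorem, the second condition in \eqref{eq:pqr} is necessary. We show that the first is necessary too when $q<\infty$. In particular, Theorem~\ref{thm:erg} has no counterpart in which the constants depend only on spatial averages of $\nu^\om$ and $\theta$. The example is an insulated wire leading into a slow region. For elliptic equations, singularities along a line were used in \cite{FSS98}.

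\begin{prop}\label{prop:wire}
Let $d\ge3$, $d/2<q<\infty$, $1/p+1/q\ge2/(d-1)$ and $\theta\equiv1$. There is $C_{\mathrm{int}}$ with the following property. For every $M$ there are $N$ and $\om$ that satisfy Assumption~\ref{ass:det}(iii) at $x=0$ and for which $\sup_y\hk(N^2,0,y)\ge MN^{-d}$.
\end{prop}

\begin{proof}
Let $a=(d-1)/p$ and $b=(d-1)/q\in(0,2)$. By increasing $p$ we may assume $a+b=2$. With $\alpha=d/(2q)\in(0,1)$ we have $\alpha+a-1>0$, and we fix $K$ with $K\alpha(\alpha+a-1)>2d$. Let $\la$ be a large integer, and let $N$ be large depending on $\la$. In this proof $|\cdot|$ is the Euclidean norm. Set
\[
 z_0=\la Ne_1,\qquad\rho=\la^{-\alpha/2}N,\qquad\ve=\la^{-2\alpha}/(32d),
\]
and let $D=\{|z-z_0|\le\rho\}$ and $W=\{je_1:0\le j\le(\la+1)N\}$. The \emph{outlet} is the set of $je_1$ with $|j-\la N|\le\rho/2$.

The edge $\{je_1,(j+1)e_1\}\subset W$ gets conductance $K(N+j)^a$. The edges from $je_1\in W$ to $W^c$ get $N^{-b/2}$ in the outlet and $(N+j)^{-b}$ elsewhere. All other edges get $\ve$ if they meet $D$, and $1$ otherwise. For $n\ge N$, the edges meeting $W$ contribute at most $c\,n^d$ to $\sum_{B(n)}((\mu^\om)^p+(\nu^\om)^q)$. The remaining edges meeting $D$ contribute at most $c\rho^d\ve^{-q}\le c(\la N)^d$, and only if $n\ge\la N/2$. So (iii) holds with $C_{\mathrm{int}}$ independent of $\la$ and $N$.

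Let $\mathsf a\ge0$ be the potential kernel of $\Z^2$, and $A(z)=\sum_{2\le i<j\le d}\mathsf a(z_i,z_j)$. The function $A$ is subharmonic for the lattice Laplacian. It vanishes on the first axis, is at least $1$ next to it, and is $O(\log N)$ on $D$. Let $\chi\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-\frac14]$ and to $0$ on $[\frac14,\infty)$. Define $f=0$ outside $D\cup W$, and
\begin{align*}
 f(z)&=\Big(\frac34-\frac{|z-z_0|^2}{\rho^2}+\frac{A(z)}{\log^2N}\Big)_+,&&z\in D\setminus W,\\
 f(je_1)&=\frac14\Big(\frac{N+j}{(\la+2)N}\Big)^\alpha\chi\Big(\frac{j-\la N}\rho\Big),&&je_1\in W .
\end{align*}
Then $0\le f\le1$, and the first expression vanishes near the boundary of $D$. We claim that $\cL f\ge-2d\ve/\rho^2$ everywhere. This is clear where $f=0$, and at sites of $D\setminus W$ that are not adjacent to $W$. Three cases remain.
\begin{itemize}
\item At a site of $D\setminus W$ adjacent to $W$, omitting the edge to $W$ from the Laplacian gains at least $\ve(\log^{-2}N-\rho^{-2})$. The actual edge loses at most $N^{-b/2}$.
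\item At $je_1$ with $0<j<\la N-\rho/2$, the edges in $W$ contribute $(1+o(1))K\alpha(\alpha+a-1)(N+j)^{-b}f(je_1)$. The other edges lose at most $2d(N+j)^{-b}f(je_1)$. At $j=0$ the gain is even of order $N^{1-b}f(0)$.
\item In the outlet, the edges in $W$ contribute $O(N^{-b})$. The other edges gain at least $N^{-b/2}/8$.
\end{itemize}
This proves the claim. Consequently,
\[
 \Mean_0[f(X_{N^2})]\ge f(0)-2d\ve N^2/\rho^2\ge\la^{-\alpha}/16 .
\]
As $|\supp f|\le c\rho^d$, we obtain $\sup_y\hk(N^2,0,y)\ge c\,\la^{\alpha(d/2-1)}N^{-d}$. It remains to take $\la$ large.
\end{proof}

\begin{remark}
Two cases of the optimality of Theorem~\ref{thm:det} are not settled here. One is the first condition in \eqref{eq:pqr} for $q=\infty$. The other is the second condition for $d=2$, where the example of Section~\ref{sec:opt} has no upper moment bound. Neither affects the optimality of Theorem~\ref{thm:erg}.
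\end{remark}

\end{document}
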